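# Concentrated sampling with superpolynomial convergence for local observables in quantum spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concentrated Monte Carlo sampling (CMCS) estimates a local observable by enumerating the spins near it and sampling the others. We show that its cost for an error $\epsilon$ can be an arbitrarily large power of $1/\epsilon$. We then replace the enumeration by a small subspace, learned from samples and wave-function evaluations without knowledge of the Hamiltonian. For the unique ground state of any gapped chain, the cost becomes $\exp[\tilde O(\log^{3/4}(1/\epsilon))]$, independently of the chain length. The error thus falls faster than every power of the cost, whatever the correlation length. For critical chains of length $L$ with an inverse-polynomial gap and logarithmic Rényi entropies, $\mathrm{poly}(L)\log(1/\epsilon)$ samples and evaluations suffice. For diagonal observables in thermal states, the cost is $\epsilon^{-1-o(1)}$ at every positive temperature, and no smaller exponent is possible at all temperatures.

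## I. Introduction

Variational Monte Carlo accesses a quantum state by drawing configurations and evaluating amplitudes [1]. Averaging over the configurations gives a local observable to error $\epsilon$ at cost $O(\epsilon^{-2})$ [2]. The prefactor can be reduced by averaging over some of the spins while the others are frozen [3,4].

Zhang, Wang and Poletti [5] developed this idea into CMCS. They enumerate a region around the observable, attach every distinct sampled environment, and renormalize the probabilities. On chains of 12 and 20 sites they found gains over ordinary sampling when correlations are short ranged. The gain was lost near criticality and was largest at high temperature. They gave no convergence rate.

Several other methods exploit one-dimensional structure. Tensor-network Monte Carlo [6] needs an explicit network. Cross interpolation and sketching [7,8] work with black-box functions, but to our knowledge have no guarantee covering all gapped or thermal chains. Low-rank distributions can be learned at cost polynomial in $1/\epsilon$ from conditional queries [9]. Rigorous ground-state algorithms [10] take the Hamiltonian as input. Among these, Huang's algorithm [11] finds the energy density of a gapped chain in time $\mathrm{poly}(1/\epsilon)$, independently of its length.

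Here we use only the two resources of CMCS and change the rate of convergence. Our main result is a cost smaller than every power of $1/\epsilon$ for gapped ground states. We build on the approximate supports ("viable sets") of Ref. [10] and the Chebyshev filters of Ref. [12]. The new observation is that the filter need not be known. Its action lies in a small space generated by all operators on a few spins, and amplitude evaluations in a single sampled environment select the right vector from that space.

Section II introduces the method and a bound valid for every state. Section III treats gapped and critical ground states, Sec. IV treats thermal states, and Sec. V concludes. The appendices contain the remaining proofs.

## II. Concentrated sampling in a learned subspace

Let $\psi$ be a normalized state of $L$ spins of dimension $d$. We can draw independent configurations $x$ from $P(x)=|\psi(x)|^2$, and evaluate $\psi(x)$ up to an unknown common factor. The *cost* $N$ is the total number of samples and evaluations. Arithmetic is exact and is counted separately.

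The observable $O$ has $\|O\|\le1$ and acts on a fixed number of adjacent sites. As in Ref. [5], error means mean absolute error. Constants $C,c>0$ never depend on $L$, and $\tilde O(f)$ means $O(f\,\mathrm{polylog}f)$.

Given an interval $I$, write a sample as $x=(x_{\rm loc},e)$, where $e$ is the environment outside $I$. The conditional state

$$\phi_e=\psi(\cdot,e)/\|\psi(\cdot,e)\|$$

satisfies $\mathbb E|\phi_e\rangle\langle\phi_e|=\rho_I$, the reduced state on $I$. We can evaluate $\phi_e$ up to a factor, and this factor cancels in every subspace and estimate below. For $I$ containing the support of $O$, put

$$O_e=\langle\phi_e|O|\phi_e\rangle,\qquad \kappa(I)=\mathbb E|O_e-\langle O\rangle| .$$

CMCS returns $\sum_eP(e)O_e/\sum_eP(e)$, summed over the distinct environments in $N_s$ samples. An example shows its limitation.

**Proposition 1.** *Let $P(x)\propto\exp(K\sum_ix_ix_{i+1})$ with $x_i=\pm1$ and $t=\tanh K>0$. Let $O=\sigma^z$ at the center of an interior region of $2b-1$ sites. For every fixed $N_s$, the error of CMCS tends to $t^b$ as $L\to\infty$.*

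*Proof.* Let $x_\pm$ be the spins bordering the region. Then

$$O_e=\frac{t^b(x_-+x_+)}{1+t^{2b}x_-x_+}.$$

These spins agree with probability $(1+t^{2b})/2$. Hence $\mathbb E|O_e|=t^b$, whereas $\langle O\rangle=0$.

Also $P(e)\propto(1+t^{2b}x_-x_+)e^{2Km}$, where $m$ counts the aligned bonds within the environment. This count is binomial and independent of $x_\pm$. As $L\to\infty$, the largest of the $N_s$ counts exceeds the others by an amount that diverges in probability. The weights therefore concentrate on one environment, selected independently of its $x_\pm$. ∎

On long chains CMCS thus needs $N\ge2^{2b-1}\ge\frac12\epsilon^{-2/\log_2(1/t)}$. The exponent exceeds 2 for $t>1/2$ and is unbounded. The example is a thermal state. Its square root is also the gapped ground state of a three-site Hamiltonian, the symmetrized generator of Glauber dynamics [13].

To avoid enumeration, we look for a small subspace $W$ of states on $I$, with projector $\Pi_W$, whose discarded weight

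$$\delta(W)=\mathrm{Tr}[(1-\Pi_W)\rho_I]=\mathbb E\,\mathrm{dist}^2(\phi_e,W)$$

is small. For disjoint intervals, $\delta(W\otimes W')\le\delta(W)+\delta(W')$.

Let $\tau_\chi$ be the sum of the squared Schmidt coefficients of $\psi$ beyond the $\chi$ largest, maximized over bonds. Let $\chi_*(\tau)$ be the least $\chi$ with $\tau_\chi\le\tau$. Projecting both sides of an interval onto their $\chi$ leading Schmidt vectors shows that every interval has a subspace $U$ with

$$\dim U\le\chi^2,\qquad\delta(U)\le2\tau_\chi. \tag{1}$$

Our basic operation is a known randomized least-squares fit [14]. Let $V$ have dimension $s$, and set $q(y)=\langle y|\Pi_V|y\rangle/s$. Given a unit vector $\phi$ and a guess $v\in V$, draw $m=\lceil s/\theta\rceil$ configurations $y_j$ from $q$ and put

$$v'=v+\frac1m\sum_{j=1}^m\frac{\phi(y_j)-v(y_j)}{q(y_j)}\,\Pi_V|y_j\rangle. \tag{2}$$

Each summand has mean $\Pi_V\phi-v$ and mean squared norm at most $s\|\phi-v\|^2$. Therefore

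$$\mathbb E\|v'-\Pi_V\phi\|^2\le\theta\|\phi-v\|^2. \tag{3}$$

A *$(\theta,J)$-fit* consists of $J$ such steps starting from zero, with $\theta\le1/2$. It returns zero if $V=\{0\}$. By Eq. (3) and the Pythagorean theorem, its output satisfies

$$\mathbb E\|v-\Pi_V\phi\|^2\le2\theta\,\mathrm{dist}^2(\phi,V)+2^{-J}. \tag{4}$$

Algorithm 1 grows a subspace one site at a time. Alternating fits with principal-component truncation follows Ref. [15], and drawing environments by their weight follows Ref. [16]. The factor $\omega$ compensates for the unknown norm of $\psi(\cdot,e)$. We write $O[v]=\langle v|O|v\rangle/\langle v|v\rangle$, with $O[0]=0$.

> **Algorithm 1: Sweep and readout**
>
> The input is an interval $I$ of $\ell$ sites and integers $\chi\ge1$, $M\ge2$. Set $W_0=\mathbb C$, $\eta=1/(4\ell)$ and $J=\lceil\log_2M\rceil$. Perform steps 1–3 for $k=1,\dots,\ell$, and then step 4.
>
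> 1. **Fit.** Draw $M$ fresh samples, taking the first $k$ sites of $I$ as the local region. For each, compute an $(\eta^2/200,J)$-fit $v$ of $\phi_e$ in $V=W_{k-1}\otimes\mathbb C^d$.
> 2. **Weight.** Put $f=\sqrt\omega\,v/\|v\|$, where $\omega=\min\{1,|v(x_{\rm loc})/\phi_e(x_{\rm loc})|^2\}$. Put $f=0$ if $v=0$.
> 3. **Truncate.** Let $W_k\subseteq V$ be spanned by the $\min\{2\chi^2,\dim V\}$ leading eigenvectors of $\sum|f\rangle\langle f|$.
> 4. **Read out.** Draw a fresh environment for $I$. Compute a $(1/M,2J)$-fit $v$ of $\phi_e$ in $W_\ell+OW_\ell$, and return $O[v]$.

**Theorem 1.** *For every state,*

$$\mathbb E\,\delta(W_\ell)\le C\ell^2(\tau_\chi+\chi^2/M),$$

$$\mathbb E\big|O[v]-\langle O\rangle\big|\le\kappa(I)+C\ell^2(\tau_\chi+\chi^2/M).$$

*The cost is $N=O(\ell^3\chi^2M\log M)$, and the arithmetic is $N\,\mathrm{poly}(\ell,\chi)$.*

The proof is in Appendix A. The statistical term decays as $1/M$. When $I$ is the whole chain, $\kappa(I)=0$, so an unknown matrix product state (MPS) of bond dimension $\chi$ costs $\tilde O(L^5\chi^4/\epsilon)$. This includes states with long-range order or a fixed particle number.

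## III. Ground states

Let $H=\sum_ih_{i,i+1}$ with $\|h_{i,i+1}\|\le1$ on an open chain. Translation invariance is not assumed, and any finite range reduces to this form by grouping sites and rescaling. Suppose that $\psi$ is the unique ground state, with energy $E_0$ and gap at least $\gamma\in(0,1]$. The algorithm is given $\gamma$ but not $H$.

**Theorem 2.** *For fixed $d$ and $\gamma$, the value $\langle O\rangle$ can be estimated to error $\epsilon$ with cost and arithmetic*

$$\exp\!\big[\tilde O\big(\log^{3/4}(1/\epsilon)\big)\big],$$

*uniformly in $L$ and $H$. Equivalently, the error at cost $N$ is at most $\exp[-(\log N)^{4/3-o(1)}]$.*

We use four known facts.

**(a) Schmidt tails** (Refs. [12,17], as stated in Lemma 4 of Ref. [11]). For fixed $d$ and $\gamma$, $\chi_*(\tau)\le\exp[\tilde O(\log^{3/4}(1/\tau))]$.

**(b) Clustering** (Ref. [18], Theorem 4.1). If $A$ acts on an interval and $B$ acts at distance at least $r$ from it, then $|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C\|A\|\|B\|e^{-r/\xi}$. Here $C$ and $\xi$ depend only on $\gamma$.

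**(c) Removing a bond** [19]. Fix $a>0$. For any Hamiltonian of the above form, gapped or not, and any bond term $h$, put $F=e^{-aH}e^{a(H-h)}$. Then $\|F\|,\|F^{-1}\|\le G$, where $G$ depends only on $a$. There are operators $F_r$ on the $r$ sites to either side of the bond such that $\|F-F_r\|\le C_{a,\lambda}\lambda^r$ for every $\lambda>0$.

**(d) Compression** (Ref. [20], Theorem 2.2). Successive Schmidt truncations compress a vector to bond dimension $\chi$. The squared error is at most the sum, over bonds, of its squared distances from Schmidt rank $\chi$.

Two lemmas, proved in Appendix B, drive the algorithm. For an interval $I$, let $\mathcal A_k$ be the span of all operators acting on at most $k$ of its sites, adjacent or not. Let $\mathcal A_kW$ be the span of their images of $W$.

**Lemma 1.** *Let $I$ have $w$ sites, with $w$ above a constant depending on $\gamma$. There is $k=O(\sqrt w\log w)$, depending only on $w$ and $\gamma$, such that $\delta(W)\le1/2$ implies*

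$$\delta(\mathcal A_kW)\le16\,\delta(W)/w^2+Ce^{-w}.$$

**Lemma 2.** *Let $B\subset I$ be an interval at distance at least $b$ from the complement of $I$. The reduced state $\rho_B(e)$ of $\phi_e$ satisfies, for every $\chi$,*

$$\mathbb E\|\rho_B(e)-\rho_B\|_1\le C\chi^4e^{-b/\xi}+C\sqrt{\tau_\chi}.$$

*If $O$ is supported in $B$, then also $\kappa(I)\le Ce^{-b/\xi}$.*

Lemma 1 improves a subspace by enlarging it. Lemma 2 lets us shrink it again using one environment, so we never have to wait for rare samples.

Put $n=\ln(1/\epsilon)$, which we may assume large. Choose

$$\chi=\chi_*(\epsilon^8),\qquad T=\lceil4\log_2(1/\epsilon)\rceil,\qquad b=\lceil Cn\rceil ,$$

using the upper bound in (a) for $\chi_*$. Take $C$ large enough that $e^{-b}$ and $\chi^4e^{-b/(3\xi)}$ are at most $\epsilon^4$. Lay out adjacent blocks $B_{-T},\dots,B_T$ of length $b$, with $O$ at the center of $B_0$. If they overrun the chain, append decoupled spins in a known basis state. This preserves the gap bound and costs nothing.

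> **Algorithm 2: Gapped ground states**
>
> 1. **Initialize.** Run the sweep of Algorithm 1 on each $B_j$, with $M=\lceil CTb^2\chi^2\rceil$, to obtain a subspace $W_j$.
> 2. **Refine.** In rounds $i=1,\dots,T$, update all $W_j$ with $|j|\le T-i$ simultaneously:
>    - On $I=B_{j-1}\cup B_j\cup B_{j+1}$, form $V=\mathcal A_k(W_{j-1}\otimes W_j\otimes W_{j+1})$, with $k$ from Lemma 1.
>    - Draw one fresh environment for $I$, and compute a $(1/2,T)$-fit $v$ of $\phi_e$ in $V$.
>    - Compress $v$ to an MPS $v'$ of bond dimension $\chi$. Replace $W_j$ by the support of the reduced state of $v'$ on $B_j$.
> 3. **Read out.** Draw a fresh environment for $B_0$, compute a $(1/2,T)$-fit $v$ in $W_0$, and record $O[v]$.
> 4. **Repeat.** Return the median of $O(n)$ independent runs.

The analysis uses an elementary stopping bound. Suppose that $X_i\ge0$, $0\le\varrho\le1$, and $\mathbb E[X_i\mid\text{past}]\le\varrho X_{i-1}+\zeta$ whenever $X_{i-1}\le1/2$. Then

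$$\Pr(X_T>\lambda)\le2(\mathbb EX_0+T\zeta)+\frac{\varrho^T\,\mathbb EX_0+T\zeta}{\lambda}. \tag{5}$$

Indeed, let $S$ be the first index with $X_S>1/2$. Induction gives $\mathbb EX_{\min(S,T)}\le\mathbb EX_0+T\zeta$ and $\mathbb E[X_T1_{S\ge T}]\le\varrho^T\mathbb EX_0+T\zeta$. Markov's inequality, applied to each, gives Eq. (5).

*Proof of Theorem 2.* Let $X_i=\sum_{|j|\le T-i}\delta(W_j)$ after round $i$. Theorem 1 gives $\mathbb EX_0\le1/100$.

Consider one update, conditioned on the earlier rounds, with $X_{i-1}\le1/2$ and $w=3b$. By Eq. (4),

$$\mathbb E\|v-\phi_e\|^2\le2\delta(V)+\epsilon^4.$$

At any bond in $I$, the mean squared distance of $\phi_e$ from Schmidt rank $\chi$ is at most $\tau_\chi$. To see this, restrict the best rank-$\chi$ approximation of $\psi$ to each environment. Fact (d) and the triangle inequality now give

$$\mathbb E\|v'-\phi_e\|^2\le4w\big(\mathbb E\|v-\phi_e\|^2+\tau_\chi\big).$$

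The projector onto the new subspace leaves $v'$ unchanged. Thus, for every outcome,

$$\delta(W_j^{\rm new})\le\|v'-\phi_e\|^2+\|\rho_{B_j}(e)-\rho_{B_j}\|_1 .$$

Combining these bounds with Lemmas 1 and 2 yields

$$\mathbb E\,\delta(W_j^{\rm new})\le\frac{128}{w}\sum_{|j'-j|\le1}\delta(W_{j'})+Cw\epsilon^4 .$$

Summing over $j$ gives $\mathbb E[X_i\mid\text{past}]\le X_{i-1}/2+Cn^2\epsilon^4$. By Eq. (5), $X_T\le\epsilon^3$ except with probability $0.02+O(n^3\epsilon)$.

On that event the final fit has $\mathbb E\|v-\phi_e\|^2\le3\epsilon^3$. Moreover $|O[v]-O_e|\le2\|v-\phi_e\|$ and $\kappa(B_0)\le C\epsilon^4$. For small $\epsilon$, one run is therefore within $\epsilon/2$ of $\langle O\rangle$ with probability at least $0.9$. The median of $O(n)$ runs fails with probability at most $\epsilon/4$. Its error never exceeds 2, so its mean error is at most $\epsilon$.

It remains to count operations. Every $W_j$ is spanned by at most $2\chi^2$ MPS of bond dimension at most $2\chi^2$. The space $\mathcal A_k$ is spanned by at most $(d^2w)^k$ product operators, which do not increase bond dimensions. Hence

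$$\dim V\le8\chi^6(d^2w)^k=\exp[\tilde O(n^{3/4})].$$

Orthonormalization, sampling from $q$, evaluation and compression are standard MPS operations, polynomial in $w$, $\chi$ and $\dim V$. There are $\mathrm{poly}(n)$ updates, and initialization takes $\mathrm{poly}(n,\chi)$ operations. ∎

Near a critical point the gap closes with $L$. We then treat the whole chain as the local region and keep the dependence on $\gamma$ explicit.

**Theorem 3.** *Suppose that upper bounds on $\chi_*$ are given, and let $\chi_0=\chi_*(c/L^2)$. At cost*

$$N=\tilde O(L^5\chi_0^4)+O\big(L^3\gamma^{-2}\log(1/\epsilon)\big)$$

*one can find an MPS which, with probability at least $0.9$, has a multiple within distance $\epsilon$ of $\psi$. It then gives every observable of norm at most one to within $2\epsilon$. The arithmetic is polynomial in $N$ and $\chi_*(c\epsilon^3\gamma^2/L^3)$. The constants depend only on $d$.*

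The proof is in Appendix C. Taking medians turns this into a bound on the mean error, at the price of another factor $\log(1/\epsilon)$.

If some Rényi entanglement entropy of fixed index below one is $O(\log L)$ at every bond, then $\chi_*(\tau)\le\mathrm{poly}(L/\tau)$ [21]. This behavior and a gap $\gamma\ge1/\mathrm{poly}(L)$ are what is expected at a conformal critical point. Under these two conditions $N=\mathrm{poly}(L)\log(1/\epsilon)$, so the error is exponentially small in the cost.

## IV. Thermal states

As in Ref. [5], we now sample and evaluate $P(x)\propto\langle x|e^{-\beta H}|x\rangle$ and estimate diagonal observables. This is the setting of Sec. II with $\psi=\sqrt P$.

**Theorem 4.**

*(i) For every $\beta<\infty$ and $\alpha>0$, Algorithm 1 reaches error $\epsilon$ with cost and arithmetic at most $C_{d,\beta,\alpha}\,\epsilon^{-1-\alpha}$, uniformly in $L$ and $H$.*

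*(ii) Consider any adaptive randomized algorithm of cost at most $N$ that is not given $H$. For every $\beta>0$, there is a chain with $d=8$ and a diagonal one-site observable on which its error is at least*

$$\tfrac12(4N)^{-1-2\log_2\coth(\beta/3)} .$$

The exponent in (ii) tends to $-1$ as $\beta\to\infty$. No cost exponent below 1 can therefore hold at all temperatures.

The upper bound rests on the following lemma, proved in Appendix D.

**Lemma 3.** *For $\psi=\sqrt P$ and every $\alpha>0$, $\chi_*(\tau)\le C_{d,\beta,\alpha}\,\tau^{-\alpha}$ for $0<\tau\le1$.*

*Proof of (i).* By Theorem 1 of Ref. [22], unit-norm operators at distance $r$ in a thermal chain have connected correlation at most $Ce^{-c\sqrt r}$, whatever the sizes of their supports. Folding the chain at $O$ puts the whole environment on one side. Correlate $O$ with the diagonal operator $\mathrm{sign}(O_e-\langle O\rangle)$ on the environment. This gives $\kappa(I)\le Ce^{-c\sqrt r}$ when $I$ consists of the sites within distance $r$ of $O$.

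An interval of length $\ell=O(\log^2(1/\epsilon))$ thus has $\kappa(I)\le\epsilon/2$. Apply Theorem 1 with $\chi=\chi_*(c\epsilon/\ell^2)$ and $M=\lceil C\ell^2\chi^2/\epsilon\rceil$. By Lemma 3, $\chi$ grows more slowly than every power of $1/\epsilon$. ∎

*Proof of (ii).* Put $r=\lceil\log_22N\rceil$, $K=\beta/3$ and $t=\tanh K$. Each of the sites $0,\dots,r$ carries three qubits. Let $c_i$ and $s_i$ be the $\sigma^z$ operators of the first two. For $0<i<r$, let $X_i$ be $\sigma^x$ of the third.

Hide a string $z\in\{\pm1\}^r$ and a sign $\varsigma$. Set $X_0=\varsigma$ and $X_r=1$, and let $n_i$ project onto $c_i=z_i$. Define

$$-\beta H=\sum_{i=1}^rn_i\big(Ks_iX_{i-1}X_i-\ln\cosh K\big)+K\sum_{i=2}^rs_i .$$

The bond terms of $H$ commute and have norm at most one. The exponential of the $i$th term in the first sum is $1+tn_is_iX_{i-1}X_i$. Taking a diagonal matrix element averages $X_1,\dots,X_{r-1}$ over $\pm1$, and only the empty and full products survive. Hence

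$$P=P_0\Big(1+\varsigma\,t^r\,1_{c=z}\prod_{i=1}^rs_i\Big). \tag{6}$$

Here $c=(c_1,\dots,c_r)$, and $P_0$ is the product law in which $s_2,\dots,s_r$ have mean $t$ and all other spins are uniform. The partition function does not depend on $z$ or $\varsigma$, and $\langle s_1\rangle=\varsigma\,t^{2r-1}2^{-r}$.

Run the algorithm on $P_0$. It meets at most $N$ values of $c$, so it misses a uniformly random $z$ with probability at least $1/2$. By Eq. (6), a run that misses $z$ has the same probability and output under $P$, for either sign. Averaged over $z$ and $\varsigma$, the error for $\langle s_1\rangle$ is thus at least $\frac12(t^2/2)^r$. Since $2^r<4N$, the claim follows. ∎

The square root of Eq. (6) is a sum of three product states, on a chain of length $O(\log N)$. The power $1/\epsilon$ obtained for general MPS in Sec. II is therefore optimal as well. In particular, low entanglement alone cannot give the rate of Theorem 2.

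## V. Conclusion

Learning a subspace for the local region removes the exponential cost of enumerating it. The correlation length then no longer sets the exponent of convergence. The error falls superpolynomially for gapped ground states, exponentially at fixed length under the critical scaling of Sec. III, and as $N^{-1+o(1)}$ for thermal states.

These results are asymptotic. The constants are large, and we have not tested the algorithms numerically. We assume independent samples and exact arithmetic, so Markov-chain mixing and rounding errors are not accounted for. Theorems 2 and 3 concern exact ground states, whereas Theorem 1 applies to any variational state. It remains open whether gapped chains admit a cost that is polylogarithmic in $1/\epsilon$ and independent of $L$.

## Appendix A: Proof of Theorem 1

**Truncation.** Let $f_1,\dots,f_{M+1}$ be independent, identically distributed vectors of norm at most one. Let $W$ be spanned by the $2D$ leading eigenvectors of $A=\sum_{j\le M}|f_j\rangle\langle f_j|$, or be the whole space if that is smaller. We claim that, for every fixed subspace $U'$ of dimension at most $D$,

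$$\mathbb E\,\mathrm{dist}^2(f_{M+1},W)\le8\,\mathbb E\,\mathrm{dist}^2(f_1,U')+4D/M. \tag{A1}$$

We use a leave-one-out argument familiar from ridge regression [23]. Put

$$A'=A+|f_{M+1}\rangle\langle f_{M+1}|,\qquad Y=\mathrm{Tr}[(1-\Pi_{U'})A'],\qquad\mu=1+Y/D.$$

For both $A$ and $A'$, the eigenvalues beyond the $D$ largest sum to at most $Y$. The eigenvalues of $A$ on $W^\perp$ are thus at most $\mu$. Since $A'+\mu\le2(A+\mu)$,

$$1-\Pi_W\le2\mu(A+\mu)^{-1}\le4\mu(A'+\mu)^{-1}.$$

Both $A'$ and $\mu$ are symmetric in the $M+1$ vectors. The left side of Eq. (A1) is therefore at most

$$\frac{4\,\mathbb E\{\mu\,\mathrm{Tr}[A'(A'+\mu)^{-1}]\}}{M+1}\le\frac{4\,\mathbb E(\mu D+Y)}{M+1}=\frac{4D+8\,\mathbb EY}{M+1}.$$

This proves the claim.

**One step of the sweep.** Condition on $W_{k-1}$, and put $\Delta=\delta(V)=\delta(W_{k-1})$. Process one extra independent sample as in steps 1 and 2. Write $\phi=\phi_e$, $p=\Pi_V\phi$ and $\nu=v-p$. By Eq. (4),

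$$\sigma:=\mathbb E\|\nu\|^2\le\eta^2\Delta/100+1/M.$$

Given $e$ and $v$, the configuration $x_{\rm loc}$ has law $|\phi|^2$. The conditional mean of $\omega$ is thus $\bar\omega=\sum_y\min\{|\phi(y)|^2,|v(y)|^2\}$. Using Cauchy–Schwarz for the lower bound,

$$\frac{|\langle\phi|v\rangle|^2}{1+\|v\|^2}\le\bar\omega\le\|v\|^2. \tag{A2}$$

Take $U'=\Pi_VU$, with $U$ from Eq. (1). The upper bound in Eq. (A2) gives

$$\mathbb E\,\mathrm{dist}^2(f,U')\le\mathbb E\,\mathrm{dist}^2(v,U')\le4\tau_\chi+2\sigma. \tag{A3}$$

Next, every subspace $W$ satisfies

$$\mathrm{dist}^2(p,W)\le4\|\nu\|^2+2\eta(1-\|p\|^2)+\frac{10}{\eta}\,\mathbb E_{x_{\rm loc}}\mathrm{dist}^2(f,W). \tag{A4}$$

If $\|\nu\|>\|p\|/2$, the first term exceeds $\|p\|^2$. If $\|p\|^2<\eta$, the second does. Otherwise $\|v\|\le3/2$ and $|\langle\phi|v\rangle|^2=|\langle p|v\rangle|^2\ge\frac34\eta\|v\|^2$. Equation (A2) then gives $\bar\omega\ge\eta\|v\|^2/5$, and Eq. (A4) follows from $\mathrm{dist}^2(p,W)\le2\|\nu\|^2+2\,\mathrm{dist}^2(v,W)$.

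Since $W_k\subseteq V$, we have $\mathbb E\delta(W_k)=\Delta+\mathbb E\,\mathrm{dist}^2(p,W_k)$. Equations (A1), (A3) and (A4), with $D=\chi^2$, give

$$\begin{aligned}\mathbb E\,\delta(W_k)&\le(1+2\eta)\Delta+4\sigma+\frac{10}{\eta}\Big(32\tau_\chi+16\sigma+\frac{4\chi^2}M\Big)\\&\le(1+1/\ell)\Delta+C\ell(\tau_\chi+\chi^2/M).\end{aligned}$$

Iterating from $\delta(W_0)=0$ proves the first assertion.

**Readout.** Condition on $W=W_\ell$, and put $V=W+OW$ and $B=O-O_e$. Then $\|B\|\le2$, $\langle\phi|B|\phi\rangle=0$ and $BW\subseteq V$. Write

$$r=\mathrm{dist}(\phi,W),\qquad u=(1-\Pi_V)\phi,\qquad\nu=v-\Pi_V\phi .$$

Because $u\perp BW$ and $\|u\|\le r$, we have $|\langle\phi|B|u\rangle|\le2r^2$. Expanding $v=\phi+\nu-u$ gives

$$|\langle v|B|v\rangle|\le4\|\nu\|+4r^2+2\|v-\phi\|^2.$$

If $\|v-\phi\|\le1/2$, then $\|v\|^2\ge1/4$. Otherwise $|O[v]-O_e|\le2\le8\|v-\phi\|^2$. In both cases

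$$|O[v]-O_e|\le16\|\nu\|+24r^2+8\|\nu\|^2 .$$

Here $\mathbb Er^2=\delta(W)$, and Eq. (4) gives $\mathbb E\|\nu\|^2\le(\delta(W)+1/M)^2$. Hence $\mathbb E|O[v]-O_e|\le C(\delta(W)+1/M)$, which proves the second assertion.

**Cost.** The sweep makes $\ell M$ fits of $O(\ell^2\chi^2\log M)$ evaluations each. The readout uses $O(\chi^2M\log M)$ evaluations. All subspaces have orthonormal MPS bases with size and bond dimension polynomial in $\chi$. To sample $q$, choose a basis vector uniformly and sample it site by site [3]. This gives the stated arithmetic. ∎

## Appendix B: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We truncate the energy of the environment, following Refs. [12,24]. Write $H=H_I+H_\partial+H_{\rm env}$, where $H_\partial$ contains the at most two boundary bonds. Let $Q$ project onto $H_{\rm env}\le E_0+2w$.

Applying (c) once for each boundary bond gives $\|e^{H-H_\partial}e^{-H}\|\le G^2$. Hence $\|e^{H_I+H_{\rm env}-E_0}\psi\|\le G^2$. The exponent is at least $w$ on the range of $1-Q$, so

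$$\|(1-Q)\psi\|\le G^2e^{-w}.$$

Consider $\tilde H=Q(H-E_0)Q$ on the range of $Q$. Its spectrum lies in $[0,4w]$, and its second eigenvalue is at least $\gamma$ by the min–max principle. Also

$$\langle\psi|\tilde H|\psi\rangle=-\langle\psi|(1-Q)H_\partial Q|\psi\rangle\le2G^2e^{-w}.$$

For large $w$, the gap of $\tilde H$ is therefore at least $\gamma/2$. Its ground state $\tilde\psi$, with a suitable phase, satisfies $\|\tilde\psi-\psi\|^2\le Ce^{-w}$.

A rescaled Chebyshev polynomial of degree $k/2$ in $\tilde H$ gives an operator $\Lambda$ that fixes $\tilde\psi$ and has norm at most $2e^{-ck\sqrt{\gamma/w}}$ on its orthogonal complement. Choose an even $k=O(\sqrt w\log w)$ that makes this at most $1/w$.

The vector $z=\Pi_W\tilde\psi$ lies in the range of $Q$, since $Q$ acts only on the environment. Put $\tilde\delta=1-\|z\|^2$. Then $\sqrt{\tilde\delta}\le\sqrt{\delta(W)}+Ce^{-w/2}$. For large $w$ this gives $\tilde\delta\le3/4$ and $\tilde\delta\le2\delta(W)+Ce^{-w}$. Since $\langle\tilde\psi|z\rangle=1-\tilde\delta$,

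$$\Big\|\frac{\Lambda z}{1-\tilde\delta}-\tilde\psi\Big\|^2\le\frac{\tilde\delta}{(1-\tilde\delta)w^2}\le\frac{4\tilde\delta}{w^2}.$$

Finally, $\tilde H$ is a sum of elements of $\mathcal A_2$ tensored with environment operators. Thus $\Lambda z$ lies in $\mathcal A_kW$ tensored with the environment space. It follows that $\delta(\mathcal A_kW)\le8\tilde\delta/w^2+Ce^{-w}$, which proves the lemma. ∎

*Proof of Lemma 2.* A related decoupling bound appears in Ref. [25]. For $A$ on $B$, let $g(e)=\mathrm{Tr}[A(\rho_B(e)-\rho_B)]$. Apply (b) to $A$ and the diagonal unitary on the environment that cancels the phase of $g(e)$. This gives $\mathbb E|g(e)|\le C\|A\|e^{-b/\xi}$. The case $A=O$ is the bound on $\kappa$.

Take $U$ from Eq. (1) for the interval $B$. Summing over its at most $\chi^4$ matrix units gives

$$\mathbb E\|\Pi_U(\rho_B(e)-\rho_B)\Pi_U\|_1\le C\chi^4e^{-b/\xi}.$$

Every state satisfies $\|\rho-\Pi_U\rho\Pi_U\|_1\le2\sqrt{\mathrm{Tr}[(1-\Pi_U)\rho]}$. Apply this to $\rho_B$ and $\rho_B(e)$. By Jensen's inequality, the two remainders contribute at most $4\sqrt{2\tau_\chi}$ in the mean. ∎

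## Appendix C: Proof of Theorem 3

Put $g=\gamma/(2L)$. Run the sweep on the whole chain with $\chi_0$ and $M=\lceil CL^2\chi_0^2\rceil$, and make a $(1/2,8)$-fit of $\psi$ in the resulting subspace. By Theorem 1 and Eq. (4), this gives $\mathbb E\|v-\psi\|^2\le1/100$ at cost $\tilde O(L^5\chi_0^4)$. We then alternate the following two steps $T=\lceil4g^{-1}\ln(1/\epsilon)\rceil$ times.

**Improvement.** Let $V$ be spanned by the vectors $Av$, where $A$ acts on two adjacent sites. Then $v\in V$ and $\dim V\le d^4L$. Apply Eq. (2) once with $\theta=g/4$ to obtain $v'$. This takes $O(L^2/\gamma)$ evaluations.

Suppose that $X=\|v-\psi\|^2\le1/2$. Let $s$ be the sine of the angle between $v$ and $\psi$, so $s^2\le X$. The operator $1-(H-E_0)/(2L)$ maps $v$ into $V$ and multiplies the tangent of this angle by at most $1-g$. Thus

$$\mathrm{dist}^2(\psi,V)\le\frac{(1-g)^2s^2}{1-s^2+(1-g)^2s^2}\le(1-g)X,$$

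because the denominator is at least $1-g$. Equation (3) gives $\mathbb E\|v'-\psi\|^2\le(1-3g/4)X$.

**Compression.** Truncate $v'$ successively at each bond to rank $\chi'=\chi+\lceil\chi(32L/g)^2\rceil$, with $\chi$ chosen below. Call the result $v''$; it is the next $v$.

Truncation to a generous rank barely increases the distance to a vector of low rank [10,26]. To quantify this, view vectors as matrices across one bond. Let $z$ have rank at most $\chi$, let truncation of a vector $u$ discard $R$, and put $a=\|u-z\|$. The Eckart–Young theorem gives $\|R\|\le a$ and $\|R\|_{\rm op}\le a/\sqrt{\chi'-\chi}$.

Project $z$ onto the row and column spaces of $R$ to obtain $z'$. The same projection sends $u$ to $R$, so $\|z'\|\le2a$. Hence $|\langle R|z\rangle|=|\langle R|z'\rangle|\le2a\sqrt\chi\,\|R\|_{\rm op}$, and

$$\|u-R-z\|^2=a^2-\|R\|^2+2\,\mathrm{Re}\langle R|z\rangle\le\Big(1+\frac g{8L}\Big)a^2 .$$

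By (d), there is an MPS $z$ of bond dimension $\chi$ with $\|z-\psi\|^2\le L\tau_\chi$. Using it at every bond gives $\|v''-\psi\|\le e^{g/16}\|v'-\psi\|+3\sqrt{L\tau_\chi}$. Consequently

$$\|v''-\psi\|^2\le e^{g/4}\|v'-\psi\|^2+81L\tau_\chi/g .$$

**Iteration.** Equation (5) now applies with $\varrho=e^{-g/2}$ and $\zeta=81L\tau_\chi/g$. Choose $\chi=\chi_*(c\epsilon^3\gamma^2/L^3)$, so that $T\zeta\le\epsilon^2/100$. Then $\Pr(X_T>\epsilon^2)\le0.06$. The iterations cost $O(TL^2/\gamma)$ evaluations, and all vectors are MPS with bond dimension polynomial in $L$, $1/\gamma$, $\chi_0$ and $\chi$. ∎

## Appendix D: Proof of Lemma 3

Fix a bond with term $h$. Write $x=(y,z)$ for the two sides and $H-h=H_1+H_2$. Take $F$ from (c) with $a=\beta/2$. Then

$$P(y,z)=P_1(y)P_2(z)\,\mathcal M(y,z),$$

where $P_1(y)\propto\langle y|e^{-\beta H_1}|y\rangle$ and $P_2(z)\propto\langle z|e^{-\beta H_2}|z\rangle$. The factor $\mathcal M$ is the expectation of $F^\dagger F$ in the normalized version of $e^{-\beta H_1/2}|y\rangle\otimes e^{-\beta H_2/2}|z\rangle$. In particular, $G^{-2}\le\mathcal M\le G^2$.

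Fix $p\in(0,1)$ and choose $\lambda$ with $d^4\lambda^p<1$. With $F_0=0$, write $F^\dagger F=\sum_{r\ge1}(F_r^\dagger F_r-F_{r-1}^\dagger F_{r-1})$. Expand the $r$th term in at most $d^{4r}$ matrix units, each with coefficient bounded by $C\lambda^r$. This gives

$$\mathcal M(y,z)=\sum_ja_jA_j(y)B_j(z),\qquad|A_j|,|B_j|\le1,\qquad\sum_ja_j^p<\infty .$$

We take the weights $a_j$ to be the bounds $C\lambda^r$, so they do not depend on $H$, $L$ or the bond.

To take the square root we use a summability argument of the kind in Ref. [27]. Divide the configurations $y$ into classes within which each of $A_1,\dots,A_{j_0}$ varies by at most $\vartheta$. In a class with representative $y_0$,

$$\frac{\mathcal M(y,z)}{\mathcal M(y_0,z)}=1+\sum_jb_j\tilde A_j(y)\tilde B_j(z),\qquad|\tilde A_j|,|\tilde B_j|\le1, \tag{D1}$$

where $b_j=G^2\vartheta a_j$ for $j\le j_0$ and $b_j=2G^2a_j$ otherwise. Choose $j_0$ large and then $\vartheta$ small, so that $\sum_jb_j^p\le1/2$. The number of classes is bounded in terms of $p$, $d$ and $\beta$.

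Expand the square root of Eq. (D1) by the binomial series, whose coefficients have modulus at most one. The result is a sum of product functions bounded by one. The $p$th powers of their weights sum to at most $\sum_{k\ge0}2^{-k}=2$. The $j$th largest weight is thus at most $(2/j)^{1/p}$, and keeping the $m$ largest leaves a uniform error at most $Cm^{1-1/p}$.

Multiply by $\sqrt{P_1(y)P_2(z)\mathcal M(y_0,z)}$, which is a product function bounded by $G^2\psi(y,z)$, and add the classes. We obtain a vector of Schmidt rank at most $Cm$ within distance $Cm^{1-1/p}$ of $\psi$. Hence $\chi_*(\tau)\le C\tau^{-p/(2-2p)}$. Since $p$ can be arbitrarily small, the lemma follows. ∎
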